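\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbf A}
\newcommand{\Pj}{\mathbf P}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\N}{\mathbf N}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\kb}{\bar k}

\title[Sharp asymptotics for positive-dimensional jet loci]
{Large fibers and sharp asymptotics for positive-dimensional jet loci
over finite fields}
\author{Claude}
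\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subseteq\Pj^n_{\F_q}$ be smooth and quasiprojective of dimension $r$,
and let $f$ be a uniform form of degree $d$. We prove an asymptotic formula,
uniform in $q$, for the probability that the $m$-jet of $f|_X$ vanishes on a
set of dimension at least $b$. The main term is a sum over the
$b$-dimensional subvarieties of $X$ of least degree $\delta$. For $b=1$ the
probability is $q^{-\binom{m+r-1}{m}\delta d+O(1)}$. This is the optimal
form of a theorem of Zhang and Yang, whose exponent is about $md/(m+1)$. In
the setting of Poonen's arithmetic Bertini conjecture, a positive-dimensional
singular locus has probability at most $Cp^{-(rd-2r+3)}$ for every prime $p$
and all large $d$, and projective space attains this bound up to the constant.
We also find the exponent for complete intersections whose degrees are not
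too unbalanced, and its order of magnitude for all large degrees.
\end{abstract}

\maketitle

\section{Introduction}

Let $k=\F_q$, and give the space $S_d$ of forms of degree $d$ in
$k[x_0,\dots,x_n]$ the uniform distribution. Let $X\subseteq\Pj^n_k$ be a
nonempty locally closed subscheme, smooth of pure dimension $r\ge1$. For
$f\in S_d$ and $m\ge0$, let $J_m(f)\subseteq X$ be the reduced zero locus of
the $m$th principal-parts jet of $f|_X$. A geometric point $x$ belongs to
$J_m(f)$ exactly when a local equation of $f|_X$ lies in $\fm_x^{m+1}$. In
particular, $J_1(f)$ is the set where $X\cap V(f)$ fails to be smooth of
dimension $r-1$, and $J_m(f)\subseteq J_1(f)$ for $m\ge1$.

Suppose that $X$ is the fiber at $p$ of a fixed integral quasiprojective
scheme $\mathcal X\subseteq\Pj^n_\Z$, smooth over $\Z$. Poonen
\cite[Conjecture~5.2]{Poonen} conjectured that
$\Prob(\dim J_1(f)\ge1)=O(p^{-2})$ for large $d$ and $p$. Wang
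\cite[Lemma~6.3]{Wang} obtained such a bound in the projective case. Zhang and
Yang \cite[Theorem~1.1]{ZY} proved the conjecture by showing that, for fixed
$m\ge1$ and large $d$ and $p$,
\begin{equation}\label{eq:ZY}
 \Prob\bigl(\dim J_m(f)\ge1\bigr)
 \le C(d+1)^{\binom{r+m}{m}}p^{-\lfloor m(d+1)/(m+1)\rfloor}.
\end{equation}
We replace \eqref{eq:ZY} by an asymptotic formula. It holds over every finite
field and for loci of every positive dimension.

Say that $X$ has \emph{complexity at most $\Delta$} if
$X=V(I)\setminus V(I')$ as a scheme, where the ideals $I$ and $I'$ are
generated by forms of degree at most $\Delta$. The fibers of a fixed
$\mathcal X$ have bounded complexity. A \emph{$b$-subvariety} of $X$ is a
nonempty reduced closed $k$-subscheme of pure dimension $b$, possibly
reducible. Its degree is that of its closure in $\Pj^n$. Let $\delta_b(X)$ be
the least degree of a $b$-subvariety, and let $\cM_b(X)$ be the set of
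$b$-subvarieties of that degree. For a $b$-subvariety $Z$, put
\[
 h_{Z,m}(d)=\operatorname{codim}_{S_d}\{f:Z\subseteq J_m(f)\},
 \qquad
 \kappa=\binom{m+r-b}{m}.
\]
Thus $h_{Z,m}$ is the Hilbert function of the closure of the $m$th
infinitesimal neighborhood of $Z$ in $X$, and $\kappa$ is the generic
multiplicity of that neighborhood.

In the following statements $X$ has complexity at most $\Delta$, $m\ge1$, and
$1\le b\le r$. The positive constants $C,d_0,\eta$ depend only on
$n,\Delta,m$. In particular, they do not depend on $q$ or on the
characteristic.

\begin{theorem}[Asymptotic formula]\label{thm:main}
Put $\delta=\delta_b(X)$. For every $d\ge1$,
\begin{equation}\label{eq:main}
 \Bigl|\Prob\bigl(\dim J_m(f)\ge b\bigr)
 -\sum_{Z\in\cM_b(X)}q^{-h_{Z,m}(d)}\Bigr|
 \le q^{-\kappa(\delta+1)d^b/b!+Cd^{b-1}}.
\end{equation}
Moreover $\delta\le C$, $\#\cM_b(X)\le q^C$, and
$|h_{Z,m}(d)-\kappa\delta d^b/b!|\le Cd^{b-1}$ for $Z\in\cM_b(X)$.
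Consequently
\[
 \Prob\bigl(\dim J_m(f)\ge b\bigr)=q^{-\kappa\delta d^b/b!+O(d^{b-1})}.
\]
\end{theorem}

The extremal case is projective space. Put
\[
 H(d)=\sum_{\gamma\in\N^{r-b},\ |\gamma|\le m}\binom{d-|\gamma|+b}{b}.
\]
For $b=1$ this equals $\binom{m+r-1}{m}(d+1)-(r-1)\binom{m+r-1}{r}$.

\begin{corollary}[Optimal uniform bound]\label{cor:optimal}
For $d\ge d_0$,
\begin{equation}\label{eq:optimal}
 \Prob\bigl(\dim J_m(f)\ge b\bigr)\le C\,q^{(b+1)(r-b)-H(d)}.
\end{equation}
If $X=\Pj^r$ is a linear subspace, the left side equals
\[
 \#\mathbf G(b,r)(k)\;q^{-H(d)}
 \bigl(1+O(q^{-\kappa d^b/b!+Cd^{b-1}})\bigr),
\]
where $\mathbf G(b,r)$ is the Grassmannian of $b$-planes in $\Pj^r$. So
\eqref{eq:optimal} is best possible up to the value of $C$.
\end{corollary}

For $m=b=1$, the bound $C(d+1)^{r+1}p^{-\lceil d/2\rceil}$ of \eqref{eq:ZY}
therefore improves to $Cp^{-(rd-2r+3)}$, for every prime $p$.

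Both statements follow from a tail estimate for the degree of $J_m(f)$. For a
closed set $W$, let $\deg_bW$ be the total degree of its $b$-dimensional
components if $\dim W\le b$, and let $\deg_bW=\infty$ if $\dim W>b$.

\begin{theorem}[Degree of the jet locus]\label{thm:tail}
For all integers $d,D\ge1$,
\[
 \Prob\bigl(\deg_bJ_m(f)\ge D\bigr)\le q^{-\kappa Dd^b/b!+CD^2d^{b-1}}.
\]
\end{theorem}

The leading term of this exponent is sharp whenever $D=o(d)$ and $X$ has a
$b$-subvariety of degree $D$; see Section~\ref{sec:context}.

Now let $1\le c\le r$, and let $f_1,\dots,f_c$ be independent uniform forms of
degrees $d_1\le\dots\le d_c$. Let $\Sigma_c$ be the set of common zeros of the
$f_i$ on $X$ at which their differentials on $X$ are linearly dependent. Zhang
and Yang \cite[Theorem~1.3]{ZY} bound $\Prob(\dim\Sigma_c\ge1)$ by
$C(d_1+1)^{r+1}p^{-\lceil d_1/2\rceil}$. With $\delta=\delta_1(X)$, put
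\[
 E=\begin{cases}
 \delta(d_1+\dots+d_c)+\delta(r-1)d_1,&c<r,\\
 \delta(d_1+\dots+d_c),&c=r,
 \end{cases}
 \qquad
 \mu=\min_{1\le i<c}d_i^{\,c-i+1},
\]
where $\mu=\infty$ if $c=1$. Let $\theta=d_c$ if $c=r-1\ge2$, and let
$\theta=1$ otherwise.

\begin{theorem}[Complete intersections]\label{thm:ci}
For $d_1\ge d_0$,
\[
 \max\{q^{-E-C},\,q^{-C\mu}\}
 \le\Prob(\dim\Sigma_c\ge1)
 \le\theta q^{-E+C}+q^{-\eta\mu}.
\]
\end{theorem}

\begin{remark}
We have $\mu\ge d_1^2$ and $d_c2^{-(d_c-d_1)}\le d_1$. Hence, however large
$d_c$ is, the probability is at most $d_1q^{-\delta(r+c-1)d_1+C}$ for $c<r$,
and at most $q^{-\delta rd_1+C}$ for $c=r$. For equal degrees these exponents
are attained.
\end{remark}

\subsection*{The large-fiber argument}

Subvarieties of small degree are few enough for a union bound. The difficulty
is to show that subvarieties of large degree are negligible. Following
\cite{ZY}, we slice $J_1(f)$ by a fiber of a linear map over a point whose
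residue field $K$ is large. The argument in \cite{ZY} uses the fact that such
a slice is nonempty. We use the number of points in it.

First, a $b$-dimensional component of degree $D$ maps separably to $\A^b$,
with degree $\gg D$, under one of boundedly many linear maps $t$ defined over
the prime field. Most fibers of $t$ then contain $N\gg D$ points of $J_1(f)$.
Second, we can choose a point $\alpha\in\A^b$ with $[K:k]\asymp d^b$ so that,
to first order along $t^{-1}(\alpha)$, the law of $f$ is invariant under
adding any polynomial of degree less than $d/2$ \emph{with coefficients in
$K$}. Over $K$, having $N$ singular points on the fiber is a condition of
codimension $N(b+1)$ and degree $d^{O(N)}$. Since $\#K$ is exponentially large
in $d$, the degree is harmless, and the probability is at most
$q^{-\eta Dd^b}$. The value of $\eta$ does not matter, because this estimate
is applied only with $D$ replaced by a large multiple.

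The division into small and large degree goes back to Slavov \cite{Slavov}.
His results and those of Tseng \cite{Tseng,TsengVB} give the dimension of
related parameter spaces. We compare them with ours in
Section~\ref{sec:context}.

\subsection*{Organization}

Section~\ref{sec:geometry} contains the geometric lemmas.
Section~\ref{sec:slicing} proves the slicing estimate and deduces
Theorems~\ref{thm:main} and~\ref{thm:tail} and Corollary~\ref{cor:optimal}.
Section~\ref{sec:ci} proves Theorem~\ref{thm:ci} and discusses examples,
earlier work, and the limits of the results.

\section{Projections, large fibers, and conditions imposed by subvarieties}
\label{sec:geometry}

The degree of a locally closed set means the sum of the degrees of the
projective closures of its components. A \emph{chart} is one of the $n+1$
standard affine charts $\A^n\subset\Pj^n$, with coordinates
$z=(z_1,\dots,z_n)$. On a chart, $F\in k[z]_{\le d}$ denotes the
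dehomogenization of $f$, and $G_1,G_2,\dots$ denote the dehomogenized
generators of $I$. The constant $C$ may change from line to line.

\subsection{Degree inequalities}

\begin{lemma}\label{lem:bezout}
The following hold over $\kb$.
\begin{enumerate}
\item[(a)] If $W\subseteq\A^M$ is defined by polynomials of degree at most
$L\ge1$, then the components of $W$ of codimension at most $s$ have total
degree at most $L^s$.
\item[(b)] The closure of the image of a closed set under a linear map has
degree at most that of the set. A proper closed subset of $\A^b$ of degree
$\Theta$ lies in a hypersurface of degree at most $\Theta$.
\item[(c)] An irreducible affine variety $V$ has at most
$\deg V\cdot(\#K)^{\dim V}$ points with coordinates in a given finite field
$K\subset\kb$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), give an irreducible variety $V$ the weight $\deg V\cdot L^{\dim V}$.
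Start from $\A^M$ and impose the equations one at a time. Each equation either
vanishes on $V$ or replaces it by varieties of dimension $\dim V-1$ and total
degree at most $L\deg V$. The total weight therefore never exceeds $L^M$, and
every component of $W$ occurs in the final list.

The first statement of (b) is \cite[Lemma~2]{Heintz}. The second follows by
projecting each component generically onto a hypersurface. For (c), use
induction on $\dim V$, cutting $V$ by the hyperplanes $z_j=a$, $a\in K$, for a
coordinate $z_j$ that is nonconstant on $V$.
\end{proof}

\subsection{Separable projections of large degree}

A generic linear projection need not be available over a small field. The next
lemma is a substitute. Let $\cT_b$ be the set of linear maps
$t=(t_1,\dots,t_b):\A^n\to\A^b$ in which each $t_i$ has the form $z_j$ or
$z_j+z_l$. These maps are defined over $k$, and $\#\cT_b\le(n+n^2)^b$.

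\begin{lemma}\label{lem:projection}
Let $Z\subseteq\A^n_{\kb}$ be an irreducible variety of dimension $b\ge1$.
There is $t\in\cT_b$ such that $\kb(Z)/\kb(t)$ is finite and separable, of
degree at least $(2n)^{-b}\deg Z$.
\end{lemma}

\begin{proof}
For $u_1,\dots,u_b\in\kb(Z)$, let $\nu(u)=[\kb(Z):\kb(u)]$ if $u$ is a
transcendence basis, and let $\nu(u)=0$ otherwise. If $u_2,\dots,u_b$ are
algebraically independent, then $\kb(Z)$ is a function field in one variable
over $\kb(u_2,\dots,u_b)$, and $\nu(u)$ is the degree of the pole divisor of
$u_1$. If they are dependent, then $\nu(u)=0$ for every $u_1$. Hence $\nu$ is
subadditive in each argument, and it is unchanged when an argument is
multiplied by a nonzero constant.

For $b$ generic linear forms, $\nu$ equals $\deg Z$. Expanding them in
coordinates gives $t=(z_{j_1},\dots,z_{j_b})$ with $\nu(t)\ge n^{-b}\deg Z$.

We now modify $t_1,\dots,t_b$ in turn. Suppose that $dt_1,\dots,dt_{i-1}$ are
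independent in the $b$-dimensional space $\Omega_{\kb(Z)/\kb}$. If $dt_i$ is
outside their span, keep $t_i$. Otherwise choose $z_l$ with $dz_l$ outside the
span. Then $d(t_i+z_l)$ is also outside the span. Since $t_i=(t_i+z_l)-z_l$,
we can replace $t_i$ by one of $t_i+z_l$ and $z_l$ so that $\nu(t)$ drops by a
factor of at most $2$. At the end $dt_1,\dots,dt_b$ is a basis, so the
extension is finite and separable.
\end{proof}

For a linear map $t:\A^n\to\A^b$, let $X_t$ be the open subset of $X\cap\A^n$
on which $t|_X$ is smooth. The nonempty fibers of $X_t\to\A^b$ are smooth of
pure dimension $r-b$.

\begin{lemma}[Large fibers]\label{lem:fibers}
Let $X$ have complexity at most $\Delta$. Let $Z\subseteq(X\cap\A^n)_{\kb}$ be
closed, of pure dimension $b$ and degree $\Theta$, with components $Z_i$. Let
$t:\A^n\to\A^b$ be linear, suppose that each $\kb(Z_i)/\kb(t)$ is finite and
separable, and let $\nu$ be the sum of the degrees of these extensions. Then
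there is a nonzero polynomial $R$ on $\A^b_{\kb}$, of degree at most
$(2n+4)\Delta\Theta^2$, such that
\[
 R(\alpha)\ne0\quad\Longrightarrow\quad
 \#\bigl(Z\cap X_t\cap t^{-1}(\alpha)\bigr)\ge\nu.
\]
\end{lemma}

\begin{proof}
Let $Z'$ and $Z_i'$ be the closures in $\A^n$. For a linear form $w$, the
closure of $(t,w)(Z')$ is a hypersurface in $\A^{b+1}$. Let $P_w(T,W)$ be its
reduced equation, which has degree at most $\Theta$, and let $a_w(T)$ be the
leading coefficient in $W$. Over the open set $U\subseteq\A^b$ where
$\prod_ja_{z_j}\ne0$, every $z_j$ is integral on $Z'$. So $t|_{Z'}$ is finite
over $U$.

The generic fiber of $t|_{Z'}$ has $\nu$ geometric points. Since $\kb$ is
infinite, we can fix $w$ taking distinct values on them. Then
$\deg_WP_w\ge\nu$. The irreducible factors of $P_w$ are the minimal
polynomials of $w$ on the components, so they are separable in $W$. Hence the
discriminant $Q(T)$ of $P_w$ with respect to $W$ is nonzero, and
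$\deg Q\le2\Theta^2$. Over $U$, the map $(t,w):Z'\to V(P_w)$ is finite with
dense image, so it is surjective. Therefore $Z'\cap t^{-1}(\alpha)$ has at
least $\nu$ points when $\alpha\in U$ and $a_w(\alpha)Q(\alpha)\ne0$.

It remains to keep these points in $X_t$. At a general point $x\in Z_i$, the
map $dt$ is already surjective on $T_xZ_i$, so $x\in X_t$. Hence there is a
polynomial $g_i$, not identically zero on $Z_i'$, which is the product of a
generator of $I'$ and an $(n-r+b)$-minor of the Jacobian matrix of
$(G_1,G_2,\dots,t)$. We have $\deg g_i\le(n+1)\Delta$ and
$Z_i'\setminus V(g_i)\subseteq Z\cap X_t$. The set
$\bigcup_iZ_i'\cap V(g_i)$ has dimension less than $b$ and degree at most
$(n+1)\Delta\Theta$. By Lemma~\ref{lem:bezout}(b), its image under $t$ lies in
the zero set of a nonzero polynomial $R_0$ of degree at most
$(n+1)\Delta\Theta$. Take $R=R_0\,Q\,a_w\prod_ja_{z_j}$.
\end{proof}

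\subsection{Existence and number of subvarieties}

For the rest of this section, $X$ has complexity at most $\Delta$ and
$1\le b\le r$.

\begin{lemma}\label{lem:exist}
There is a $b$-subvariety of $X$ of degree at most $C$ that contains a closed
point of degree at most $C$.
\end{lemma}

\begin{proof}
Choose a geometric component of $X$, a chart meeting it, and $r$ coordinates
$t$ that form a separating transcendence basis on it. The component has degree
at most $\Delta^n$, so Lemma~\ref{lem:fibers} gives a polynomial $R$ of bounded
degree. For some bounded $s$ there is $\alpha\in\F_{q^s}^r$ with
$R(\alpha)\ne0$. The set $X_t\cap t^{-1}(\alpha)$ is then nonempty, has at most
$\Delta^n$ points, and is defined over $\F_{q^s}$. Its points therefore have
bounded degree over $k$. They lie on $X_t\cap\{t_i=\alpha_i\text{ for }i>b\}$,
which has pure dimension $b$ and degree at most $\Delta^n$. Take the closure in
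$X$ of the union of the conjugates of this set.
\end{proof}

\begin{lemma}\label{lem:count}
There are at most $q^{C\nu^{b+1}}$ $b$-subvarieties of $X$ of degree $\nu$.
\end{lemma}

\begin{proof}
First let $Z$ be irreducible over $k$. Choose a chart meeting $Z$ and $b$
coordinates $t$ forming a transcendence basis of $k(Z)$. By
Lemma~\ref{lem:bezout}(b), each $z_j$ satisfies on $Z$ a nontrivial relation
$P_j(t,z_j)=0$ over $k$ of degree at most $\nu$. The set defined by these $n$
relations has at most $\nu^n$ points over the generic point of $\A^b$, and the
generic point of $Z$ is one of them. So there are at most
$(n+1)n^b\nu^nq^{n\binom{\nu+b+1}{b+1}}\le q^{C\nu^{b+1}}$ choices for $Z$. For
reducible $Z$, sum over the $2^{\nu-1}$ compositions $\nu=\sum\nu_i$, using
$\sum\nu_i^{b+1}\le\nu^{b+1}$.
\end{proof}

\subsection{Normal Taylor coefficients and Hilbert functions}

Let $Z$ be an irreducible $b$-subvariety, and let $(\cO_{X,Z},\fm)$ be the
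local ring of $X$ at its generic point. Since $k$ is perfect, $Z$ is
generically smooth. The order of a function along $Z$ therefore equals its
order at a general point of $Z$. As $J_m(f)$ is closed, on any chart meeting
$Z$ we have
\begin{equation}\label{eq:order}
 Z\subseteq J_m(f)\quad\Longleftrightarrow\quad F\in\fm^{m+1}.
\end{equation}
The same holds over $\kb$. In the next two lemmas we allow $m=0$.

\begin{lemma}\label{lem:taylor}
On a chart meeting $Z$ there are $k$-linear operators $F\mapsto F_\gamma$ on
$k[z]$, indexed by the $\kappa$ elements $\gamma\in\N^{r-b}$ with
$|\gamma|\le m$, such that $\deg F_\gamma\le\deg F+C$ and
\[
 Z\subseteq J_m(f)\quad\Longleftrightarrow\quad
 F_\gamma|_Z=0\text{ for all }\gamma.
\]
The constant $C$ does not depend on $Z$. If $m=1$, then $F_0|_Z=0$ exactly when
$F\in\fm$. In that case $(F_\gamma|_Z)_{|\gamma|=1}$ are the coordinates of $F$
in a fixed basis of $\fm/\fm^2$.
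\end{lemma}

\begin{proof}
Split the coordinates as $z=(t,u,v)$, with $b$, $r-b$, and $n-r$ entries, so
that $dt$ is a basis of $\Omega_{k(Z)/k}$ and $(dt,du)$ is a basis of
$\Omega_X\otimes k(Z)$. Choose a tuple $G$ of $n-r$ of the generators $G_j$
such that $M=\det(\partial G/\partial v)$ is not identically zero on $Z$. Then
$G$ defines $X$ near the generic point of $Z$.

Let $\xi=(\xi_1,\dots,\xi_{r-b})$ be variables. In
$k[z][1/M][\xi]/(\xi)^{m+1}$, solve
\[
 G(t,u+\xi,v+y)=G(t,u,v),\qquad y\equiv0\pmod{(\xi)},
\]
one order at a time. Each of the $m$ steps inverts only the matrix
$\partial G/\partial v$. Hence, for some bounded $s$, the coefficients of
$M^sy$ are polynomials of bounded degree. Define $F_\gamma$ by
\[
 M^{sm}F(t,u+\xi,v+y)=\sum_{|\gamma|\le m}F_\gamma\xi^\gamma .
\]
Products of more than $m$ entries of $y$ vanish, so $F_\gamma$ is a polynomial
of degree at most $\deg F+C$.

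The map $F\mapsto F(t,u+\xi,v+y)|_Z$ kills $G$ and induces a local homomorphism
\[
 \varphi:\cO_{X,Z}/\fm^{m+1}\longrightarrow k(Z)[\xi]/(\xi)^{m+1},
\]
which is the identity on residue fields. Suppose that $m\ge1$ and that
$F\in\fm$ has image with zero linear term. Then $dF\in\Omega_X\otimes k(Z)$
lies in the span of $dt$ and maps to zero in $\Omega_{k(Z)/k}$. So $dF=0$, and
$F\in\fm^2$ because $k(Z)/k$ is separable. Thus $\varphi$ is injective on
cotangent spaces, both of which have dimension $r-b$. It follows that $\varphi$
is surjective. Both rings have length $\kappa$, so $\varphi$ is an isomorphism.
The assertions now follow from \eqref{eq:order}.
\end{proof}

We use Chardin's bound \cite{Chardin}: a geometrically reduced projective
scheme of pure dimension $b$ and degree $\nu$ has Hilbert function at most
$\nu\binom{d+b}{b}$. The lower bound below is of a standard kind; compare
\cite{Sombra} and \cite[Lemma~2.5]{Poonen}.

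\begin{lemma}\label{lem:hilbert}
Let $Z$ be a $b$-subvariety of degree $\nu$, and let $d\ge1$. For
$1\le j\le\min\{\kappa\nu,d\}$,
\begin{equation}\label{eq:hilb1}
 j\binom{d-j+b}{b}\le h_{Z,m}(d)\le\kappa\nu\binom{d+C+b}{b}.
\end{equation}
Consequently
\begin{equation}\label{eq:hilb2}
 \frac{\kappa\nu d^b}{b!}-C\nu^2d^{b-1}\le h_{Z,m}(d)
 \le\frac{\kappa\nu d^b}{b!}+C\nu d^{b-1}.
\end{equation}
\end{lemma}

\begin{proof}
The upper bound follows from Lemma~\ref{lem:taylor} and Chardin's bound,
applied to each irreducible component.

The number $h_{Z,m}(d)$ is the rank of the linear map $f\mapsto j^m(f)|_Z$, so
for the lower bound we may extend scalars to $\kb$. Choose generic affine
coordinates $z$, and let $t$ consist of $b$ of them. Then $t$ is finite of
degree $\nu$ on the affine closure of $Z$. Let $Z_i$ be the geometric
components of $Z$. The ring
\[
 A=\prod_i\cO_{X_{\kb},Z_i}/\fm_i^{m+1}
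\]
is the localization of the image of $\kb[z]$ at $\kb[t]\setminus\{0\}$. It is
therefore a $\kb(t)$-algebra of dimension $\kappa\nu$, generated by the $z_l$.
The $\kb(t)$-span of the monomials of degree at most $a$ increases strictly
with $a$ until it equals $A$. Hence some $j$ monomials of degree less than $j$
are independent over $\kb(t)$. Their products with the monomials in $t$ of
degree at most $d-j$ are independent over $\kb$. By \eqref{eq:order}, this
proves the lower bound in \eqref{eq:hilb1}.

For the lower bound in \eqref{eq:hilb2}, take $j=\kappa\nu$ if
$\kappa\nu\le d$. If $\kappa\nu>d$, the left side is negative once
$C\ge\kappa^2$.
\end{proof}

\section{The slicing estimate and the asymptotic formula}\label{sec:slicing}

In the first two subsections, $X$ is only assumed to have complexity at most
$d^2$, and $d$ is large in terms of $n$ alone. This generality is needed for
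complete intersections. Put $L=nd^2$. On a chart, a point of $X$ lies in
$J_1(f)$ exactly when
\begin{equation}\label{eq:jac}
 F\text{ and all $(n-r+1)$-minors of the Jacobian matrix of }
 (G_1,G_2,\dots,F)\text{ vanish there.}
\end{equation}
These equations have degree at most $L$. So the part of $J_1(f)$ in a chart has
degree at most $L^n$, by Lemma~\ref{lem:bezout}(a). We also write $J_1(F)$ for
the subset of $X\cap\A^n$ defined by \eqref{eq:jac} when $F\in\kb[z]$.

\subsection{Singular points on one fiber}

For $1\le b\le r$, fix distinct primes $e_1,\dots,e_b$ in the interval
$[d/8b,\,d/4b]$. They exist for large $d$ by the prime number theorem. Put
\[
 e=e_1\cdots e_b\ge(d/8b)^b,\qquad K=\F_{q^e},\qquad
 \Omega=\prod_{i=1}^b(\F_{q^{e_i}}\setminus k).
\]
For $\alpha\in\Omega$, each $\alpha_i$ has degree $e_i$ over $k$, and
$k(\alpha)=K$.

\begin{lemma}\label{lem:onefiber}
Fix a chart, $t\in\cT_b$, $\alpha\in\Omega$, and an integer $1\le N\le d/4$.
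Then
\[
 \Prob_f\Bigl(\#\bigl(J_1(f)\cap X_t\cap t^{-1}(\alpha)\bigr)(\kb)\ge N\Bigr)
 \le q^{-eN}.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak a=(t_1-\alpha_1,\dots,t_b-\alpha_b)\subset K[z]$, and let
$\mathcal G=K[z]_{\le2N-1}$. The event depends only on the class of $F$ modulo
$\mathfrak a^2$.

\emph{Step 1: enlarging the coefficient field.} The $k$-linear map
\[
 k[T]_{<2e_i}\longrightarrow k(\alpha_i)^2,\qquad
 P\longmapsto(P(\alpha_i),P'(\alpha_i)),
\]
is injective, because the minimal polynomial of $\alpha_i$ is separable of
degree $e_i$. It is therefore bijective. So each element of $k(\alpha_i)$ is
congruent modulo $(t_i-\alpha_i)^2$ to a polynomial in $k[t_i]$ of degree less
than $2e_i$. Products of such elements span $K$ over $k$. Since
$2\sum e_i+2N\le d$, every $g\in\mathcal G$ is congruent modulo
$\mathfrak a^2$ to an element of $k[z]_{\le d}$.

The class of $F$ is thus uniform on a subgroup of $K[z]/\mathfrak a^2$ that
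contains the image of $\mathcal G$. If $g\in\mathcal G$ is uniform and
independent of $F$, the classes of $F$ and $F+g$ have the same distribution. It
suffices to fix $F$ and to bound the probability over $g$ of the event for
$F+g$.

\emph{Step 2: an incidence variety.} View $\mathcal G$ as the set of $K$-points
of an affine space $\A^M$. Let $\mathcal I\subseteq(\A^n)^N\times\A^M$ be the
set of $(x_1,\dots,x_N,g)$ over $\kb$ such that the $x_i$ are distinct points
of $J_1(F+g)\cap X_t\cap t^{-1}(\alpha)$.

Polynomials of degree at most $2N-1$ take arbitrary values and gradients at $N$
distinct points. Indeed, to prescribe them at $x_i$, multiply a polynomial of
degree at most one by the squares of $N-1$ linear polynomials that vanish at
the other points and not at $x_i$. So for fixed distinct $x_i$, the conditions
on $g$ are $N(r+1)$ independent affine-linear equations. Hence $\mathcal I$ is
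an affine bundle over a smooth base of pure dimension $N(r-b)$, or is empty. It
has pure dimension $M-N(b+1)$, and so pure codimension $N(n+b+1)$.

The set $\mathcal I$ is open in the common zero set of the $G_j(x_i)$, the
entries of $t(x_i)-\alpha$, and the equations \eqref{eq:jac} for $F+g$ at each
$x_i$. All of these have degree at most $L$ in $(x_1,\dots,x_N,g)$. By
Lemma~\ref{lem:bezout}(a), $\deg\mathcal I\le L^{N(n+b+1)}$. Project to $\A^M$
and apply parts (b) and (c) of that lemma. The proportion of $g\in\mathcal G$
in the image is at most
\[
 \bigl(L^{n+b+1}q^{-e(b+1)}\bigr)^N .
\]
For large $d$ we have $L^{n+b+1}\le2^e$, and the result follows.
\end{proof}

\subsection{Components of large degree}

\begin{proposition}[Slicing estimate]\label{prop:slicing}
There are $\eta,d_0>0$, depending only on $n$, with the following property. If
$d\ge d_0$, $X$ has complexity at most $d^2$, $1\le b\le r$, and $1\le D\le d$,
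then
\[
 \Prob\bigl(\deg_bJ_1(f)\ge D\bigr)\le q^{-\eta Dd^b}.
\]
\end{proposition}

\begin{proof}
Let $\mathcal E_b(D)$ be the event that the geometric components of $J_1(f)$ of
dimension exactly $b$ have total degree at least $D$. Put
\[
 \Gamma=(n+1)(n+n^2)^b(2n)^b\ge8,\qquad N=\lceil D/\Gamma\rceil\le d/4.
\]

Fix $f\in\mathcal E_b(D)$. To each $b$-dimensional component assign a chart
that meets it and a map $t\in\cT_b$ given by Lemma~\ref{lem:projection}. By the
pigeonhole principle, there is one chart and one $t$ such that the separable
degrees of $t$ on the components assigned to this pair sum to at least $N$. The
union of these components has degree at most $L^n$. Lemma~\ref{lem:fibers}
gives a nonzero polynomial $R$ of degree at most $(2n+4)d^2L^{2n}$ such that
$J_1(f)\cap X_t\cap t^{-1}(\alpha)$ has at least $N$ points whenever
$R(\alpha)\ne0$.

Each factor of $\Omega$ has at least $2^{d/8b}-2$ elements. By the
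Schwartz--Zippel inequality, $R$ is nonzero on at least half of $\Omega$ once
$d$ is large. Now average over $\alpha\in\Omega$ and over $f$, and sum over the
charts and over $\cT_b$. Lemma~\ref{lem:onefiber} gives
\[
 \Prob(\mathcal E_b(D))\le2\Gamma q^{-eN}
 \le2\Gamma\,q^{-Dd^b/(\Gamma(8b)^b)}.
\]
If $\deg_bJ_1(f)\ge D$, then either $\mathcal E_b(D)$ occurs or
$\mathcal E_{b'}(1)$ occurs for some $b'>b$. Since $d^{b'}\ge Dd^b$, summing
these bounds proves the proposition.
\end{proof}

\subsection{Proofs of the main results}

We return to $X$ of complexity at most $\Delta$.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Take $\eta,d_0$ from Proposition~\ref{prop:slicing}, with $d_0^2\ge\Delta$, and
put $B=\lceil\kappa/\eta\rceil$. If $d<d_0$ or $BD>d$, the asserted bound is at
least $1$ for large $C$. So assume that $d\ge d_0$ and $BD\le d$.

Since $J_m(f)\subseteq J_1(f)$, the event $\deg_bJ_m(f)\ge BD$ has probability
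at most $q^{-\eta BDd^b}\le q^{-\kappa Dd^b}$. If instead
$D\le\deg_bJ_m(f)<BD$, then $J_m(f)$ contains a $b$-subvariety of some degree
$\nu$ with $D\le\nu<BD$. By Lemma~\ref{lem:count} and \eqref{eq:hilb2}, this
has probability at most
\[
 \sum_{D\le\nu<BD}q^{C\nu^{b+1}-\kappa\nu d^b/b!+C\nu^2d^{b-1}}.
\]
Here $\nu\le d$, so $\nu^{b+1}\le\nu^2d^{b-1}\le B^2D^2d^{b-1}$. The theorem
follows on increasing $C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The bounds on $\delta$, $\#\cM_b(X)$, and $h_{Z,m}(d)$ are
Lemmas~\ref{lem:exist}, \ref{lem:count}, and~\ref{lem:hilbert}.

Let $\Lambda(f)$ be the number of $Z\in\cM_b(X)$ contained in $J_m(f)$. Its
expectation is the sum in \eqref{eq:main}. If $\Lambda\ge1$, then
$\dim J_m(f)\ge b$. If $\dim J_m(f)\ge b$ and $\Lambda=0$, then
$\deg_bJ_m(f)\ge\delta+1$. Since
$0\le\Lambda-\mathbf 1_{\Lambda\ge1}\le\binom\Lambda2$, the left side of
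\eqref{eq:main} is at most
\[
 \Prob\bigl(\deg_bJ_m(f)\ge\delta+1\bigr)
 +\sum_{\{Z,Z'\}}q^{-h_{Z\cup Z',m}(d)},
\]
where the sum is over pairs of distinct members of $\cM_b(X)$. These members
are irreducible by minimality, so $Z\cup Z'$ has degree $2\delta\ge\delta+1$.
Theorem~\ref{thm:tail} and \eqref{eq:hilb2} now give \eqref{eq:main}.

For the last assertion, the lower bound comes from one $Z\in\cM_b(X)$, and the
upper bound is Theorem~\ref{thm:tail} with $D=\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:optimal}]
We have $H(d)=\kappa d^b/b!+O(d^{b-1})$. By Theorem~\ref{thm:tail}, the event
$\deg_bJ_m(f)\ge2$ therefore has probability at most $q^{-H(d)}$ for large $d$.
It remains to treat $b$-subvarieties $Z$ of degree one. These are dense open
subsets of $b$-planes defined over $k$.

Choose affine coordinates $(t,u)$ over $k$ in which the plane is $u=0$. The
entries of $u$ generate the maximal ideal of $\cO_{X,Z}$, so $r-b$ of them, say
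$u'$, are regular parameters. Then
$\cO_{X,Z}/\fm^{m+1}=k(t)[u']/(u')^{m+1}$. The monomials $t^\beta u'^\gamma$
with $|\gamma|\le m$ and $|\beta|+|\gamma|\le d$ are independent over $k$ in
this ring. Thus $h_{Z,m}(d)\ge H(d)$, with equality when $X=\Pj^r$.

We claim that there are at most $Cq^{(b+1)(r-b)}$ such planes. This is clear
for bounded $q$. Given a plane, consider the $(b+1)$-tuples of $k$-vectors in
its affine cone. Such a tuple is a basis consisting of vectors in the cone over
$X$ whenever a certain nonzero polynomial of degree at most $(b+1)(\Delta+1)$
does not vanish on it. For large $q$, this holds for at least
$q^{(b+1)^2}/2$ tuples, and each of them determines the plane. By
Lemma~\ref{lem:bezout}, the cone over $X$ has at most $Cq^{r+1}$ points over
$k$. So the number of planes is at most $Cq^{(r+1)(b+1)-(b+1)^2}$, as claimed.
This proves \eqref{eq:optimal}. The formula for $\Pj^r$ is
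Theorem~\ref{thm:main} with $\delta=1$.
\end{proof}

\section{Complete intersections, examples, and related work}\label{sec:ci}

Here constants depend only on $n$ and $\Delta$. We first bound the probability
of degeneracy along a fixed curve. The proof counts singular matrices according
to their kernels, as Katznelson \cite{Katznelson} does over $\Z$.

\begin{lemma}\label{lem:rank}
Let $Z\subseteq X$ be an irreducible $1$-subvariety of degree $\nu\le B$. Then
\[
 \Prob(Z\subseteq\Sigma_c)\le\theta\,q^{-\nu E/\delta+C},
\]
where $C$ may also depend on $B$.
\end{lemma}

\begin{proof}
If $c=r$, apply \eqref{eq:hilb2} with $m=0$ to each $f_i$. Assume that $c<r$.

Let $\widetilde Z$ be the smooth projective model of $k(Z)$. Degrees and
dimensions on it are taken over $k$. Its genus is at most $\nu^2$, and its
constant field has degree at most $\nu$. By Weil's bound, it has at most $q^C$
isomorphism classes of line bundles of each degree. A line bundle of degree
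$a\ge0$ has $h^0\le a+\nu$.

Apply Lemma~\ref{lem:taylor} with $m=b=1$. Let $\cO(1)$ be the line bundle of
degree $\nu$ on $\widetilde Z$ given by the hyperplane at infinity of the
chart. The functions $F_{i,\gamma}|_Z$ attached to $f_i$ are sections of
$\cO(a_i)$, where $a_i=d_i+C_0$ and $C_0\ge0$ is bounded. By
\eqref{eq:hilb2}, the linear map $f_i\mapsto(F_{i,\gamma}|_Z)_{|\gamma|\le1}$
has rank at least $r\nu d_i-C$. Moreover, $Z\subseteq\Sigma_c$ exactly when all
$F_{i,0}|_Z$ vanish and the $c\times(r-1)$ matrix
$(F_{i,\gamma}|_Z)_{|\gamma|=1}$ has rank less than $c$ over $k(Z)$. Hence
\begin{equation}\label{eq:matrices}
 \Prob(Z\subseteq\Sigma_c)\le q^{-r\nu\sum_id_i+C}\,\mathcal N,
\end{equation}
where $\mathcal N$ counts the $c\times(r-1)$ matrices of rank less than $c$
whose $i$th row has entries in $H^0(\cO(a_i))$.

Given such a matrix, choose a minimal dependent set $P$ of rows, and put
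$\rho=\#P$. The relation $\lambda=(\lambda_j)_{j\in P}$ among these rows is
unique up to scaling, and every $\lambda_j$ is nonzero. It defines an exact
sequence
\[
 0\longrightarrow\mathcal W\longrightarrow\bigoplus_{j\in P}\cO(a_j)
 \overset{\lambda}{\longrightarrow}\mathcal L\longrightarrow0,
\]
where $\mathcal L$ is a line bundle, of degree $\ell$ say. Each map
$\cO(a_j)\to\mathcal L$ is nonzero, so $\ell\ge\nu a_j\ge\nu d_1$. For given
$P$ and $\ell$, choosing $\mathcal L$ and these maps shows that there are at
most $q^{\rho\ell-\nu\sum_Pa_j+C}$ possibilities for $\lambda$ up to scaling.

The columns of the submatrix indexed by $P$ are sections of $\mathcal W$, and
they span it generically. So $\mathcal W$ contains a trivial subsheaf of full
rank $\rho-1$. It follows that
\[
 \deg\mathcal W=\nu\sum_Pa_j-\ell\ge0,\qquad
 h^0(\mathcal W)\le\deg\mathcal W+C.
\]
Choosing the $r-1$ columns of this submatrix, and then the remaining rows,
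gives
\begin{align*}
 \mathcal N
 &\le q^{(r-1)\nu\sum_id_i+C}\sum_P\sum_\ell
   q^{-(r-1-\rho)\ell-\nu\sum_Pd_j}\\
 &\le q^{(r-1)\nu\sum_id_i-(r-1)\nu d_1+C}\sum_P\sum_\ell
   q^{-(r-1-\rho)(\ell-\nu d_1)},
\end{align*}
where $\nu d_1\le\ell\le\nu\sum_Pa_j$. If $\rho<r-1$, the inner sum is at most
$2$. If $\rho=1$, then $\mathcal W=0$ and only one value of $\ell$ occurs. The
remaining case is $\rho=c=r-1\ge2$, where the inner sum is at most $Cd_c$.
Substituting into \eqref{eq:matrices} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ci}]
\emph{Lower bounds.} Fix $Z\in\cM_1(X)$. Require every $f_i$ to vanish on $Z$,
and, if $c<r$, require also that $Z\subseteq J_1(f_1)$. Then
$Z\subseteq\Sigma_c$. For $c=r$ this is because the $r$ differentials lie in a
conormal space of dimension $r-1$. By \eqref{eq:hilb2}, these conditions have
probability at least $q^{-E-C}$.

Next suppose that $\mu=d_i^{\,b}$, where $i<c$ and $b=c-i+1$. Take a
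$b$-subvariety $Z$ and a closed point $x\in Z$ from Lemma~\ref{lem:exist}.
Require that $Z\subseteq J_1(f_1)$, that $f_2,\dots,f_i$ vanish on $Z$, and
that $f_{i+1},\dots,f_c$ vanish at $x$. This has probability at least
$q^{-C\mu}$. Then $\Sigma_c$ contains $Z\cap V(f_{i+1},\dots,f_c)$, which has
dimension at least $b-(c-i)=1$ at $x$.

\emph{Upper bound.} As in \cite{ZY}, we introduce the equations in order of
degree. Let $\Sigma_i$ be the degeneracy locus of $f_1,\dots,f_i$, with
$\Sigma_0=\varnothing$, and put
\[
 Y_i=\bigl(X\cap V(f_1,\dots,f_{i-1})\bigr)\setminus\Sigma_{i-1}.
\]
This scheme is empty or smooth of pure dimension $r-i+1$. Writing $J_1^{Y_i}$
for the jet locus on $Y_i$, we have
\begin{equation}\label{eq:sigma}
 \Sigma_i=\bigl(\Sigma_{i-1}\cap V(f_i)\bigr)\cup J_1^{Y_i}(f_i).
\end{equation}
Inside $X\cap V(f_1,\dots,f_{i-1})$, the set $\Sigma_{i-1}$ is cut out by the
$(n-r+i-1)$-minors of the Jacobian matrix of the generators of $I$ and
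$f_1,\dots,f_{i-1}$. For $d_0$ large, $Y_i$ therefore has complexity at most
$\Delta+nd_i\le d_i^2$, and $\Sigma_{i-1}$ has at most $(n+1)d_i^{2n}$
components. In particular, after conditioning on $f_1,\dots,f_{i-1}$, we can
apply Proposition~\ref{prop:slicing} to $f_i$ on $Y_i$.

Put $b_i=c-i+1$. Suppose first that $\dim\Sigma_i\ge b_i$ for some $i<c$, and
take the least such $i$. Then $\dim\Sigma_{i-1}\le b_i$. By \eqref{eq:sigma},
either $f_i$ vanishes on a $b_i$-dimensional component of $\Sigma_{i-1}$, or
$\dim J_1^{Y_i}(f_i)\ge b_i$. Use \eqref{eq:hilb1} with $m=0$ and $j=1$ for the
first alternative, and Proposition~\ref{prop:slicing} for the second. This case
has probability at most
\[
 \sum_{i<c}\Bigl((n+1)d_i^{2n}q^{-d_i^{b_i}/b_i!}+q^{-\eta d_i^{b_i}}\Bigr)
 \le q^{-\eta'\mu}
\]
for some $\eta'>0$, provided $d_0$ is large.

In the remaining case, $\dim\Sigma_{c-1}\le1$. Let $B$ be a large constant.
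Suppose that $\Sigma_c$ has an irreducible component $Z$ which has dimension at
least $2$ or is a curve of degree at least $B$. If $Z\subseteq\Sigma_{c-1}$,
then $Z$ is a one-dimensional component of $\Sigma_{c-1}$ on which $f_c$
vanishes. Otherwise $\deg_1J_1^{Y_c}(f_c)\ge B$. By \eqref{eq:hilb1} with $m=0$
and $j=B$, and by Proposition~\ref{prop:slicing}, the probability of these two
alternatives is at most
\[
 (n+1)d_c^{2n}q^{-B(d_c-B+1)}+q^{-\eta Bd_c}.
\]
Since $E\le2r\delta d_c$ and $\delta$ is bounded, we can choose $B$, and then
$d_0$, so that this is at most $q^{-E}$.

The only possibility left is that $\Sigma_c$ contains an irreducible curve of
degree $\nu$ with $\delta\le\nu<B$. There are at most $q^C$ such curves by
Lemma~\ref{lem:count}. Each lies in $\Sigma_c$ with probability at most
$\theta q^{-E+C}$ by Lemma~\ref{lem:rank}. Adding the three contributions
proves the theorem.
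\end{proof}

\subsection{Examples, earlier work, and scope}\label{sec:context}

\subsubsection{Projective space and quadrics}
For $X=\Pj^r$, Corollary~\ref{cor:optimal} gives
\[
 \Prob\bigl(\dim J_1(f)\ge1\bigr)
 =\#\mathbf G(1,r)(\F_q)\,q^{-(rd+1)}\bigl(1+O(q^{-rd+C})\bigr),
\]
uniformly in $q$. In an arithmetic family, the true exponent can vary with the
prime. A smooth quadric surface over $\F_p$ has $\delta_1=1$ if it is split,
and $\delta_1=2$ otherwise. The probability that $\dim J_m(f)\ge1$ is
$p^{-(m+1)d+O(1)}$ in the first case and $p^{-2(m+1)d+O(1)}$ in the second.

\subsubsection{Sharpness of the tail estimate}
If $X$ has a $b$-subvariety of degree $D$, then \eqref{eq:hilb2} gives
\[
 \Prob\bigl(\deg_bJ_m(f)\ge D\bigr)\ge q^{-\kappa Dd^b/b!-CDd^{b-1}}.
\]
Theorem~\ref{thm:tail} thus determines the exponent up to a factor $1+O(D/d)$.
On $\Pj^r$ with $b<r$, this applies to every $D$.

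\subsubsection{Earlier work}
The closest result is \eqref{eq:ZY}. From \cite{ZY} we take the idea of slicing
over a point of large degree, and the observation that the normal derivative
along such a slice is a fresh source of randomness. The new steps are the
production of many points on one fiber and the passage to coefficients in $K$.
Together they replace the recursion of \cite{ZY} and make the exponent grow
with the degree of the locus.

Adding a random polynomial that preserves the distribution of $f$ is a device
of Poonen \cite[Lemma~2.6]{Poonen}, who adds terms built from $p$th powers.
That method gives exponents proportional to $d/p$. It is also used by Bucur and
Kedlaya \cite{BK} for complete intersections, and by Ono and Swaminathan
\cite{OS} for forms with coefficients $\pm1$.

Slavov \cite{Slavov} considered hypersurfaces in $\Pj^r$ with a singular locus
of dimension at least $b$. He proved that those singular along a $b$-plane form
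the largest component once $d$ exceeds a threshold depending on $r$, $b$, and
the characteristic. For $b=1$, Tseng \cite{Tseng} proved this for $d\ge7$ in
characteristics $0$ and $2$. Tseng \cite{TsengVB} also showed that subvarieties
of least degree govern the degenerate sections of a highly twisted vector
bundle. These theorems identify the kind of main term that appears in
\eqref{eq:main}. As dimension statements, they control point counts when $d$ is
fixed and $q$ tends to infinity, whereas \eqref{eq:main} is uniform in both.
For $X=\Pj^r$ and $b=r-1$, our event is divisibility by an $(m+1)$st power. Von
zur Gathen, Viola, and Ziegler \cite{GVZ} count such polynomials using unique
factorization.

\subsubsection{Scope}
The order $m$ is fixed throughout, and we have not optimized the constants.
Theorem~\ref{thm:ci} is less precise than Theorem~\ref{thm:main}. When
$E\le\eta\mu$, it determines the probability up to a factor $\theta q^{O(1)}$.
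For more unbalanced degrees, it shows only that the exponent has the order of
magnitude of $\min\{E,\mu\}$, and we do not find the leading constant.

\end{document}
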